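\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CC}{\mathcal{C}}

\title{A short proof of Vosper's Theorem for Extension Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an extension of prime degree $p$ of a finite field $F$.
Bachoc, Serra and Z\'emor proved that two subspaces $S,T$ of $L$ of
dimension at least $2$ such that
$$
\dim_F ST=\dim_F S+\dim_F T-1\le p-2
$$
have bases in geometric progression with a common ratio. We give a
short self-contained proof, which combines the Dyson transform with
the adjunction of an eigenvalue to the base field. A separate
argument then extends the theorem to every base field.
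\end{abstract}

\maketitle

\section{Introduction}

Several classical theorems on sumsets remain true when finite subsets
of a group are replaced by subspaces of a field extension $L/F$, and
cardinality by dimension. The role of the sumset is then played by the
product $XY$ of two $F$-subspaces $X,Y$ of $L$, which is the subspace
generated by all $xy$ with $x\in X$ and $y\in Y$. The first result of
this kind was the linear Kneser theorem of Hou, Leung and Xiang
\cite{HLX}. In prime degree it reduces to the following form of the
Cauchy--Davenport inequality, which Eliahou and Lecouvey \cite{EL}
showed to hold without the separability assumption of \cite{HLX}.

\begin{theorem}\label{thm:cd}
Let $L/F$ be an extension of prime degree, and let $X,Y$ be non-zero
subspaces of $L$ with $XY\ne L$. Then
$$
\dim XY\ge \dim X+\dim Y-1.
$$
\end{theorem}

For subsets of $\mathbb Z/p\mathbb Z$, the cases of equality were
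determined by Vosper \cite{Vosper}: the non-degenerate ones are pairs
of arithmetic progressions with the same difference. When $[L:F]=p$ is
prime, let us call a pair $(S,T)$ of subspaces of $L$ {\em critical} if
$$
\dim S\ge 2,\qquad \dim T\ge 2,\qquad
\dim ST=\dim S+\dim T-1\le p-2 .
$$
Our purpose is to give a simple proof of the main theorem of \cite{BSZ}:

\begin{theorem}[Bachoc, Serra and Z\'emor]\label{thm:main}
Let $(S,T)$ be a critical pair in an extension $L$ of prime degree $p$
of a finite field $F$. Then there exist $g,g',a\in L$ such that
$\{g,ga,\ldots,ga^{\dim S-1}\}$ is a basis of $S$ and
$\{g',g'a,\ldots,g'a^{\dim T-1}\}$ is a basis of $T$.
\end{theorem}

The proof in \cite{BSZ}, which is the only earlier one that we know of,
has two parts. A linear version of Hamidoune's isoperimetric method
first reduces the problem to a lower bound on the dimension of the
square of a Sidon space. This bound is then obtained by applying
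Delsarte's linear programming method to codes of quadratic forms.
Related inverse theorems are known for MDS codes \cite{MZ} and for
function fields \cite{BCZ,CZ}. We shall use none of these results. Our
proof of Theorem~\ref{thm:main} needs only linear algebra and the basic
theory of finite fields, and it includes a proof of
Theorem~\ref{thm:cd}.

It is also shown in \cite[Section 4]{BSZ} that $F$ need not be finite
when $p-2$ is prime. We shall see that this restriction on $p$ is
unnecessary (Theorem~\ref{thm:any}).

\subsection*{Methodology and overview of the proof}
We follow the plan of the classical proof of Vosper's theorem by the
Dyson transform, see \cite[Ch.~2]{Nathanson}. The linear form of this
transform, used in \cite{HLX} and \cite{EL}, replaces $(S,T)$ by
$(S\cap e^{-1}T,\ eS+T)$. To argue by induction on $\dim S$, we need an
element $e$ for which
$$
2\le \dim (S\cap e^{-1}T)<\dim S .
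$$
When $1\in S$ and $e\in T$, this says that multiplication by $e$
induces a non-zero singular map $S/F\to ST/T$. For a critical pair
these two quotients have the same dimension, so that finding $e$ is an
eigenvalue problem. The eigenvalue may lie outside $F$, but its degree
is less than $p$. We can therefore adjoin it to both $F$ and $L$, and
we still have a field extension of degree $p$, in which the induction
proceeds.

It remains to come back to $F$. Over a finite field, the product space
that we obtain is a power of a {\em unique} subspace of dimension $2$.
This subspace is then Galois invariant, and hence has a basis in $L$.

Section~\ref{sec:prog} collects elementary facts on the Dyson transform
and on geometric progressions. The eigenvalue argument is given in
Section~\ref{sec:eigen}. Section~\ref{sec:descent} carries out the
return to $F$ and completes the proof of Theorem~\ref{thm:main}.
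Section~\ref{sec:any}, on which this proof does not depend, deals with
arbitrary base fields, and Section~\ref{sec:comments} contains two
comments.

\section{The Dyson transform and geometric progressions}\label{sec:prog}

In this section and the next, $L/F$ is any extension of prime degree
$p$. Every $c\in L\setminus F$ has degree $p$ over $F$, so that
$F[c]=L$. Hence, for $c\in L$ and a subspace $X$ other than $\{0\}$ and
$L$,
\begin{equation}\label{eq:stab}
cX\subset X\quad\Longrightarrow\quad c\in F .
\end{equation}

The {\em Dyson transform} of a pair of subspaces $(X,Y)$ by $e\in L^*$
is the pair
$$
X'=X\cap e^{-1}Y,\qquad Y'=eX+Y .
$$
Since $eX'=eX\cap Y$ and $X'Y'=X(eX')+X'Y$, we have
\begin{equation}\label{eq:dyson}
\dim X'+\dim Y'=\dim X+\dim Y \qquad\text{and}\qquad X'Y'\subset XY .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
We use induction on $\dim X$, the case $\dim X=1$ being clear. Let
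$\dim X\ge 2$. Dividing $X$ by one of its non-zero elements, we may
assume $1\in X$. As $Y\ne L$, \eqref{eq:stab} shows that
$XY\not\subset Y$, so there is $e\in Y$ with $eX\not\subset Y$. The
transform by $e$ satisfies $1\in X'\subsetneq X$. The result follows
from \eqref{eq:dyson} and the induction hypothesis applied to $(X',Y')$.
\end{proof}

Let $a\in L\setminus F$ and $A=F+Fa$. A {\em progression of ratio $a$}
is a subspace with a basis $\{g,ga,\ldots,ga^{k-1}\}$, where
$1\le k\le p$. Equivalently, it is a subspace $gA^{k-1}$ with $g\in L^*$,
where $A^0=F$. Products of progressions of ratio $a$ are progressions
of ratio $a$. A subspace of dimension $2$ will be called a {\em plane}.
Every plane $B$ is a progression, so $B^{k-1}$ is a progression of
dimension $k$ for $1\le k\le p$.

The next two lemmas are variants of \cite[Lemmas 4 and 5]{BSZ}.

\begin{lemma}\label{lem:plane}
Let $a\in L\setminus F$ and $A=F+Fa$. A non-zero subspace $X$ with
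$\dim AX\le\dim X+1$ is a progression of ratio $a$.
\end{lemma}

\begin{proof}
Let $k=\dim X$ and $X_j=\{g\in L:\ g,ga,\ldots,ga^j\in X\}$, so that
$X_0=X$. The space $X_{j+1}$ is the kernel of the linear map
$X_j\to AX/X$ given by $g\mapsto ga^{j+1}$. Hence
$\dim X_{j+1}\ge\dim X_j-1$, and $X_{k-1}$ contains some $g\ne0$. The
elements $g,ga,\ldots,ga^{k-1}$ of $X$ are independent because $a$ has
degree $p\ge k$.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $X,Y$ be non-zero subspaces with
$\dim XY=\dim X+\dim Y-1\le p-2$. If $XY$ is a progression of ratio
$a$, then so are $X$ and $Y$.
\end{lemma}

\begin{proof}
With $A=F+Fa$ we have $\dim AXY=\dim XY+1<p$. By Theorem~\ref{thm:cd},
$$
\dim AX+\dim Y-1\le\dim AXY=\dim X+\dim Y .
$$
So Lemma~\ref{lem:plane} applies to $X$, and by symmetry to $Y$.
\end{proof}

\section{Reducing a critical pair by adjoining an eigenvalue}
\label{sec:eigen}

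Let $K$ be an extension of $F$ of degree less than $p$, taken inside an
algebraic closure of $L$. Since $[K:F]$ and $[L:F]$ are coprime, the
compositum $KL$ is isomorphic to $K\otimes_F L$. Thus $KL/K$ is again a
field extension of degree $p$, to which Section~\ref{sec:prog} applies,
and an $F$-basis of $L$ is a $K$-basis of $KL$. Writing $X_K$ for the
$K$-span of an $F$-subspace $X$ of $L$, we have
$$
\dim_K X_K=\dim_F X,\qquad (XY)_K=X_KY_K,\qquad X_K\cap L=X .
$$

\begin{proposition}\label{prop:reduce}
Let $(S,T)$ be a critical pair in $L/F$ with $\dim S\ge3$. Then there
are an extension $K/F$ of degree less than $p$ and a critical pair
$(S',T')$ in $KL/K$ such that
$$
\dim_K S'<\dim_F S\qquad\text{and}\qquad S'T'=(ST)_K .
$$
\end{proposition}

\begin{proof}
Let $s=\dim S$ and $t=\dim T$. Replacing $(S,T)$ by $(x^{-1}S,xT)$ for
some non-zero $x\in S$, we may assume $1\in S$, so that $T\subset ST$.
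For $e\in T$, multiplication by $e$ induces a linear map
$$
\mu_e:\ S/F\longrightarrow ST/T .
$$
Both quotients have dimension $s-1$. We fix bases of them and view
$\mu_e$ as a square matrix.

The kernel $R$ of the linear map $e\mapsto\mu_e$ satisfies
$RS\subset T$. By Theorem~\ref{thm:cd}, either $R=\{0\}$ or
$\dim R\le t-s+1$, and in both cases $\dim R\le t-2$. We can therefore
choose $u,v\in T$ such that $\mu_u$ and $\mu_v$ are linearly
independent over $F$, and hence over every extension of $F$.

If $\mu_v$ is singular, put $K=F$ and $e=v$. Otherwise let $\theta$ be
an eigenvalue of $\mu_v^{-1}\mu_u$, and put $K=F(\theta)$ and
$e=u-\theta v$. In both cases $[K:F]\le s-1<p$, and multiplication by
$e\in T_K$ induces a $K$-linear map
$$
S_K/K\longrightarrow (ST)_K/T_K
$$
whose matrix, $\mu_v$ or $\mu_u-\theta\mu_v$, is singular and non-zero.

Let $(S',T')$ be the Dyson transform of $(S_K,T_K)$ by $e$. The kernel
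of the last map is $S'/K$, so $2\le\dim_K S'<s$. We also have
$\dim_K T'\ge t\ge 2$. By \eqref{eq:dyson} and Theorem~\ref{thm:cd},
$S'T'$ is a subspace of $(ST)_K$ of dimension at least
$$
\dim_K S'+\dim_K T'-1=s+t-1=\dim_K (ST)_K .
$$
Hence $S'T'=(ST)_K$ and the pair $(S',T')$ is critical.
\end{proof}

\section{Descent over finite fields and proof of Theorem~\ref{thm:main}}
\label{sec:descent}

The following proposition is the only place where the finiteness of $F$
is used.

\begin{proposition}\label{prop:descent}
Let $F$ be finite, let $L/F$ have prime degree $p$, and let $K/F$ have
degree less than $p$. Let $W$ be a subspace of $L$ with
$2\le\dim W\le p-2$. If $W_K$ is a progression in $KL/K$, then $W$ is a
progression in $L/F$.
\end{proposition}

\begin{proof}
Write $W_K=gA^n$, where $A=K+Ka$ and $n=\dim W-1$. Elements of
$KL\setminus K$ have degree $p>n$ over $K$, so for $c\in KL$,
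\begin{equation}\label{eq:root}
c^n\in K\quad\Longrightarrow\quad c\in K .
\end{equation}
Thus the endomorphism $c\mapsto c^n$ of the finite group $(KL)^*/K^*$
is injective, and therefore surjective. Choose $c$ with $g\in c^nK^*$.
The $K$-plane $B=cA$ then satisfies
$$
W_K=B^n .
$$

Let $\sigma\in\Gal(K/F)$, extended to the automorphism $\sigma\otimes1$
of the field $KL=K\otimes_F L$. It preserves $K$ and $W_K$, so
$C=\sigma(B)$ is also a $K$-plane with $C^n=W_K$. The spaces $C$ and
$C^{n-1}$ have dimensions $2$ and $n$, and their product is a
progression of ratio $a$ and of dimension $n+1\le p-2$. By
Lemma~\ref{lem:factors}, $C$ is a progression of ratio $a$, that is,
$C=dB$ for some $d\in (KL)^*$. Taking $n$-th powers gives $W_K=d^nW_K$.
Hence $d^n\in K$ by \eqref{eq:stab}, and $d\in K$ by \eqref{eq:root}.
This proves that $\sigma(B)=B$.

Take coordinates on $KL$ with respect to an $F$-basis of $L$, so that
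$\Gal(K/F)$ acts coordinatewise. The basis of $B$ in reduced row
echelon form is unique. It is therefore fixed by every $\sigma$, and
its coordinates lie in $F$. So $B=P_K$ for some $F$-plane $P\subset L$,
and
$$
W=W_K\cap L=(P^n)_K\cap L=P^n
$$
is a progression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\dim S$, for all finite base fields at once. If
$\dim S=2$, write $S=gA$ with $A=F+Fa$. Then $\dim AT=\dim T+1$, and
$T$ is a progression of ratio $a$ by Lemma~\ref{lem:plane}.

If $\dim S\ge3$, let $K$ and $(S',T')$ be given by
Proposition~\ref{prop:reduce}. By induction, $S'$ and $T'$ are
progressions in $KL/K$ with a common ratio, so $(ST)_K=S'T'$ is a
progression. By Proposition~\ref{prop:descent}, $ST$ is a progression
in $L/F$. By Lemma~\ref{lem:factors}, $S$ and $T$ are progressions with
a common ratio.
\end{proof}

\section{Arbitrary base fields}\label{sec:any}

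When $F$ is infinite, the Riemann--Roch theorem can take the place of
Proposition~\ref{prop:descent}. We need it only for a smooth projective
geometrically integral curve of genus $0$. On such a curve, a canonical
divisor has degree $-2$, and every divisor of non-negative degree is
linearly equivalent to an effective one. So if the curve has a closed
point of odd degree, then it has an effective divisor of degree $1$,
that is, a rational point. Curves of genus $0$ also govern the equality
case in function fields \cite{BCZ,CZ}, and the reduction to a
hyperplane used below appears in \cite[Section 7]{BSZ} for
transcendental extensions.

\begin{theorem}\label{thm:any}
Theorem~\ref{thm:main} holds for every extension $L/F$ of prime degree.
\end{theorem}

\begin{proof}
Let $s=\dim S$, $t=\dim T$ and $n=s+t-2$. We use induction on $s$, for
all base fields at once. The case $s=2$ is again
Lemma~\ref{lem:plane}, so let $s\ge3$. By
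Proposition~\ref{prop:reduce} and the induction hypothesis, $(ST)_K$ is
a progression for some $K/F$ of degree less than $p$. By
Lemma~\ref{lem:factors}, $S_K$ and $T_K$ have bases
$(hb^i)_{0\le i<s}$ and $(h'b^j)_{0\le j<t}$ with $h,h',b\in KL$.

Let $(x_i)$ and $(y_j)$ be $F$-bases of $S$ and $T$. In the projective
space $\mathbb P^n_F$ of linear forms $\lambda$ on $ST$, let $\CC$ be
the closed subscheme defined by the $2\times2$ minors of the matrix
$(\lambda(x_iy_j))$. The ideal of these minors does not depend on the
bases. So over $K$, in the coordinates $z_k=\lambda(hh'b^k)$ for
$0\le k\le n$, it is generated by the $2\times 2$ minors of the
$s\times t$ matrix $(z_{i+j})$.

These equations include $z_k^2=z_{k-1}z_{k+1}$ for $0<k<n$, so the
charts $z_0\ne0$ and $z_n\ne0$ cover $\CC_K$. When $z_0=1$, they give
$z_{i+j}=z_iz_j$ for $i<s$ and $j<t$, and are therefore equivalent to
$z_k=z_1^k$ for all $k$. Symmetrically, when $z_n=1$ they are
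equivalent to $z_{n-k}=z_{n-1}^k$ for all $k$. Thus $\CC_K$ is the
rational normal curve, isomorphic to $\mathbb P^1_K$, and $\CC$ is a
smooth projective geometrically integral curve of genus $0$.

The inclusion $ST\to L$ is an $L$-valued point of $\CC$, since the
matrix $(x_iy_j)$ has rank one over $L$. So $\CC$ has a closed point of
degree $1$ or $p$. As $p\ge5$ is odd, $\CC$ has an $F$-rational point
$\lambda$. The bilinear form $\lambda(xy)$ on $S\times T$ has rank one,
so its left kernel is a hyperplane $H$ of $S$ with
$HT\subset\ker\lambda\subsetneq ST$. By Theorem~\ref{thm:cd} the pair
$(H,T)$ is critical, and by induction $T=g'A^{t-1}$ for some plane
$A=F+Fa$. Finally, Theorem~\ref{thm:cd} applied to
$ST=(AS)(g'A^{t-2})$ gives $\dim AS\le s+1$, and $S$ is a progression
of ratio $a$ by Lemma~\ref{lem:plane}.
\end{proof}

\section{Concluding Comments}\label{sec:comments}

\begin{itemize}
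\item In Theorem~\ref{thm:any}, prime degree cannot be weakened to the
absence of intermediate fields: \cite[Section 5]{BSZ} contains a
counter-example of degree $8$ over $\mathbb Q$. It comes from the conic
$x^2+y^2+z^2=0$, which has no closed point of odd degree.

\item The bounds of \cite{BSZ} on squares of Sidon spaces and on codes
of quadratic forms are of interest beyond Theorem~\ref{thm:main}. Our
argument bypasses them and does not give new proofs of them.
\end{itemize}

\end{document}
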